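\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MR}{\mathbb{MR}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vb}{\bar v}

\title[Tate blueshift for Real Johnson--Wilson theories]
{A short proof of Tate blueshift for Real Johnson--Wilson theories}
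\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Lorman and Quigley proved that the Tate construction of the Real
Johnson--Wilson theory $ER(n)$ splits, after completion, into copies of
$ER(n-1)$. We give a shorter proof. We show that a suitable module over Real
cobordism is determined $K(n-1)$-locally by one graded vector space. For the
two sides of the blueshift theorem, this vector space has the dimension of the
continuum in every even degree. We also obtain brief proofs of Tate vanishing
for Real Morava K-theory and of the parametrized forms of both theorems, and
we correct the coefficient field at height one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History, motivation, and main results}

Chromatic homotopy theory sorts periodic phenomena by height, and the Tate
construction is one of the few ways to pass between heights. For a finite
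group $G$ acting trivially on a spectrum $E$, the spectrum $E^{tG}$ is the
cofiber of the norm $E_{hG}\to E^{hG}$. Its height tends to be lower than that
of $E$, an effect known as \emph{Tate blueshift}. The following results lead up
to the theorems considered here.
\begin{enumerate}[leftmargin=4em]
\item[\textbf{1984:}] Davis and Mahowald \cite{DM84} decomposed
$ko^{t\Sigma_2}$ into Eilenberg--Mac\,Lane spectra.
\item[\textbf{1995:}] Greenlees and May \cite{GM95} computed $KO^{t\Sigma_2}$,
which is rational.
\item[\textbf{1996:}] Greenlees and Sadofsky \cite{GS96} proved that
$K(n)^{tG}$ is trivial for all finite $G$.
\item[\textbf{1998:}] Ando, Morava and Sadofsky \cite{AMS98} decomposed
$L_{K(n-1)}(E(n)^{t\Sigma_2})$ into copies of $E(n-1)$, building on a
splitting of $L_{K(n-1)}BP$ by Hovey and Sadofsky \cite{HS99}.
\item[\textbf{2019:}] Li, Lorman and Quigley \cite{LLQ} carried the last two
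results over to the Real theories $KR(n)$ and $ER(n)$, which are not complex
orientable.
\end{enumerate}
This paper gives new proofs of the two main theorems of \cite{LLQ}. Put
$\lambda_n=2^{n+2}(2^{n-1}-1)+1$. The ideal
$\widehat I_{n-1}=(2,\widehat v_1,\dots,\widehat v_{n-2})$ is recalled in
Section~\ref{sec:real}.

\begin{thmx}[Real oriented Tate blueshift, Theorems \ref{thm:blue} and
\ref{thm:one}]\label{A}
Let $\Sigma_2$ act trivially on $ER(n)$.
\begin{enumerate}
\item If $n\geq2$, there is a map of spectra
\[
\lim_i\bigvee_{j\leq i}\Sigma^{(1-\lambda_{n-1})j}ER(n-1)\longrightarrow
\big(ER(n)^{t\Sigma_2}\big)^\wedge_{\widehat I_{n-1}}
\]
which is an equivalence after $\widehat I_{n-1}$-completion. On the source and
on $ER(n)^{t\Sigma_2}$, this completion is $K(n-1)$-localization.
\item If $n=1$, then
$ER(1)^{t\Sigma_2}\simeq\lim_i\bigvee_{j\leq i}\Sigma^{4j}H\bQ_2$.
\end{enumerate}
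\end{thmx}

\begin{thmx}[Real oriented Tate vanishing, Theorem \ref{thm:van}]\label{B}
For every finite group $G$ acting trivially, $KR(n)^{tG}\simeq *$.
\end{thmx}

\begin{rem}
In \cite{LLQ}, part (2) of Theorem~\ref{A} is printed with $ER(0)=H\bQ$ in
place of $H\bQ_2$. The change is necessary. We shall see that
$\pi_0ER(1)^{t\Sigma_2}$ is the field $\bQ_2$ of $2$-adic numbers, whereas the
limit formed from $H\bQ$ has countable homotopy groups.
\end{rem}

\subsection{Overview of the main ideas}

The proof of Theorem~\ref{A} in \cite{LLQ} has four stages. The first replaces
the Tate construction of the $C_2$-spectrum $\bE(n)$ by a parametrized one. The
second compares the two constructions, using an $ER(n)$-orientability theorem
for real vector bundles and the structure of $\pi_*ER(n)$. The third adapts the
isomorphism of completed coefficient rings from \cite{AMS98}. The fourth builds
a map through towers of stunted projective spectra, and appeals to the
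splitting theorem of \cite{AMS98} to see that it is an equivalence. Our proof
of Theorem~\ref{A} has none of these stages.

\subsubsection{A splitting theorem}

We use the following statement instead. Here $\MR$ is Real cobordism, $\rho$
is the regular representation of $C_2$, and $I_m=(2,v_1,\dots,v_{m-1})$.

\begin{thmx}[Splitting, Theorem \ref{thm:split}]\label{C}
Let $m\geq1$, and let $\bX$ be an $\MR$-module on which some $\vb_n$ acts
invertibly. Suppose that its underlying homotopy $X_*$ is even, that every
class in $X_{2k}$ lifts to $\pi_{k\rho}\bX$, that $2,v_1,\dots,v_{m-1}$ is
regular on $X_*$, and that $v_m$ acts invertibly on $X_*/I_m$. Then the
completion of $\bX$ at $\bar I_m$ is a completed wedge of spectra
$\Sigma^{k\rho}\bE(m)$, one for each element of a homogeneous $K(m)_*$-basis
of $X_*/I_m$.
\end{thmx}

The proof uses one computation: modulo $I_m$, the module $MU_*E(m)$ is free
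over $v_m^{-1}MU_*/I_m$ on a basis containing $1$. This produces maps out of
$\bE(m)$, and invariance of the ideals $I_i$ shows that they assemble to an
equivalence.

\subsubsection{Sketch of proof of Theorem \ref{A}}

Take $m=n-1$ and apply Theorem~\ref{C} to both
\[
\lim_i\bigvee_{j\leq i}\Sigma^{j\rho}\bE(m)
\qquad\text{and}\qquad \bE(n)^{t\Sigma_2}.
\]
The lifting hypothesis holds for the second because $B\Sigma_2=\RP^\infty$ is
fixed by conjugation on $\CP^\infty$. In both cases $X_*/I_m$ has cardinality
$2^{\aleph_0}$ in each even degree. The two completions are therefore
equivalent, and we take fixed points.

The equivalence depends on choices of bases. It can be made to send the
generators of the summands to the powers of the Euler class, as the map of
\cite{LLQ} does (Remark~\ref{rem:normal}). We do not claim that it respects the
inverse limit filtrations or induces the ring isomorphism of
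\cite[Prop.~2.11]{AMS98}. The blueshift theorem of \cite{LLQ} asserts neither
property.

\subsubsection{The parametrized Tate construction}

The parametrized blueshift, vanishing and comparison theorems of \cite{LLQ}
come out as corollaries.

\begin{thmx}[Parametrized forms, Proposition \ref{prop:compare} and Theorems
\ref{thm:blue} and \ref{thm:van}]\label{D}
We have $\bE(n)^{t\Sigma_2}\simeq\bE(n)^{t_{C_2}\Sigma_2}$. For $n\geq2$ there
is a map of $C_2$-spectra
\[
\lim_i\bigvee_{j\leq i}\Sigma^{j\rho}\bE(n-1)\longrightarrow
\big(\bE(n)^{t_{C_2}\Sigma_2}\big)^\wedge_{\bar I_{n-1}}
\]
which is an equivalence after $\bar I_{n-1}$-completion, equivalently after
$\bK(n-1)$-localization. Finally, $\bK(n)^{t_{C_2}G}\simeq *$ for every finite
group $G$ with an involution.
\end{thmx}

\subsection{Relation to earlier work}

Theorem~\ref{C} is a Real counterpart of the splittings of Hovey and Sadofsky
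\cite[Thms.~4.1 and 4.7]{HS99}, which have a precursor in work of W\"urgler
\cite{Wur79}. The case of $\vb_m^{-1}BP\mathbb R$ is treated in
\cite[\S3.1]{LLQ}. We prove it without using these results. Splitting a module
by lifting a basis modulo $I_m$ is the method of \cite[Prop.~3.7]{AMS98}. In
the proof of \cite[Thm.~3.10]{AMS98}, the authors remark that it applies to
$E(n)^{t\Sigma_2}$ with an uncountable basis, but they set it aside in favor of
topological generators. Our observation is that using such a basis on
\emph{both} sides already proves the theorem. Constructing a map $E\to F$ by
splitting off the unit in $F_*E$ is a device also used by Luecke and Peterson
\cite{LP22}.

The passage from underlying spectra to fixed points rests on a nilpotence
relation of Hu and Kriz \cite{HK01}, exploited by Kitchloo and Wilson
\cite{KW07}; the general framework is that of Mathew, Naumann and Noel
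\cite{MNN17}. Proposition~\ref{prop:local} reproves what we need from
\cite[\S3]{LLQ}; see also \cite{Car19}. The Real Euler class on $\RP^\infty$
appears in \cite{KW08}, and Balderrama \cite{Bal22} has studied the Real
oriented cohomology of stunted projective spectra.

\subsection{Organization}

Section~\ref{sec:real} recalls the facts about Real cobordism that we use.
Section~\ref{sec:completion} proves Theorem~\ref{C}, and
Section~\ref{sec:tate} checks its hypotheses for the Tate construction.
Blueshift is proved in Section~\ref{sec:blue} and vanishing in
Section~\ref{sec:van}.

\subsection{Notation}

Everything is $2$-local, and $C_2$-spectra are genuine. A $C_2$-spectrum $\bX$
has underlying spectrum $X$, and $X_*=\pi_*X$. The sign representation is
$\sigma$, so $\rho=1+\sigma$, and $a_\sigma\colon S^0\to S^\sigma$ is the
inclusion. A class in $X_{2k}$ \emph{lifts} if it is the restriction of a class
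in $\pi_{k\rho}\bX=[S^{k\rho},\bX]^{C_2}$. The $v_i$ are the Araki generators,
with $v_0=2$, regarded in $MU_*$ through Quillen's ring map $BP\to MU$. The
towers $\{\bigvee_{j\leq i}\}$ have the projections as transition maps. The
functors $\bX\mapsto X$ and $\bX\mapsto\bX^{C_2}$ preserve all limits and
colimits.

\section{Real oriented cohomology theories}\label{sec:real}

This section lists our equivariant inputs and derives from them a lemma that
reduces questions to underlying spectra.

\subsection{Real cobordism and Real Johnson--Wilson theories}

The spectrum $\MR$ is a commutative ring $C_2$-spectrum with underlying
spectrum $MU$. We use three standard facts about it.
\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
\item\label{R1} Restriction $\pi_{k\rho}\MR\to MU_{2k}$ is an isomorphism, and
every class in $MU_*MU$ lifts to $\MR\wedge\MR$. For any $\MR$-module $\bX$,
the powers of the Real orientation $\bar x\in\MR^\rho(\CP^\infty)$ give an
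equivalence $F(\CP^\infty_+,\bX)\simeq\prod_{j\geq0}\Sigma^{-j\rho}\bX$. See
\cite[\S2]{HK01} and \cite[\S5]{HHR16}.
\item\label{R2} The lift $\vb_n$ of $v_n$ satisfies
$a_\sigma^{2^{n+1}-1}\vb_n=0$ \cite[Thm.~4.11]{HK01}.
\item\label{R3} For $n\geq1$ there is a unit
$y_n\in\pi_{\lambda_n+\sigma}\MR[\vb_n^{-1}]$. See \cite[\S4]{KW07}, and the
end of \cite[\S1]{KW07} for this universal form, which is due to Hu and Kriz.
\end{enumerate}

The $\MR$-module $\bE(n)$ is obtained from $\MR[\vb_n^{-1}]$ by killing the
lifts of polynomial generators that generate the kernel of
$MU_*\to BP_*\to\bZ_{(2)}[v_1,\dots,v_n]$. Its underlying spectrum is $E(n)$,
and every class in $E(n)_*$ lifts. We put $\bar I_m=(\vb_0,\dots,\vb_{m-1})$
and $\bK(n)=\bE(n)/\bar I_n$. The fixed points of $\bE(n)$ and $\bK(n)$ are
$ER(n)$ and $KR(n)$. We need no product on either theory.

When $\vb_n$ is inverted, the classes $\widehat v_i=\vb_i\,y_n^{1-2^i}$ have
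integer degree, and $\widehat I_m=(\widehat v_0,\dots,\widehat v_{m-1})$. Thus
in Theorem~\ref{A} the source is completed using $y_{n-1}$ and the target using
$y_n$.

\subsection{Periodic modules}

\begin{defin}
An $\MR$-module is \emph{$\vb_n$-periodic} if $\vb_n$ acts invertibly on it. It
is \emph{periodic} if this holds for some $n\geq0$.
\end{defin}

For fixed $n$, these modules are closed under limits, under colimits, and under
$\bA\wedge-$ and $F(\bA,-)$ for any $C_2$-spectrum $\bA$.

\begin{lem}\label{lem:thick}
If $\bX$ is periodic, then $\bX^{C_2}$ lies in the thick subcategory generated
by $X$. Hence $X\simeq *$ implies $\bX\simeq *$, and a map of
$\vb_n$-periodic modules is an equivalence if its underlying map is one.
\end{lem}

\begin{proof}
By \eqref{R2}, the map $a_\sigma^N\colon\Sigma^{-N\sigma}\bX\to\bX$ is null for
large $N$, so $\bX$ is a retract of its cofiber. That cofiber is an iterated
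extension of the spectra $\Sigma^{-k\sigma}F({C_2}_+,\bX)$ for $0\leq k<N$,
whose fixed points are $\Sigma^{-k}X$.
\end{proof}

\section{Completion, Bousfield localization, and splitting}
\label{sec:completion}

Fix $m\geq1$. We compare completion with localization in
Section~\ref{ss:local}, construct maps out of $\bE(m)$ in
Section~\ref{ss:maps}, and prove Theorem~\ref{C} in Section~\ref{ss:split}.

\subsection{Completion and localization}\label{ss:local}

For an $MU$-module $M$, write $M/I_i$ for the iterated cofiber and
$M^\wedge=\lim_k M/(v_0^k,\dots,v_{m-1}^k)$. Define $\bX^\wedge$ for an
$\MR$-module in the same way, using the $\vb_i$. Recall that
$M^\wedge/I_m\simeq M/I_m$, and that $M^\wedge$ is trivial if $M/I_m$ is. The
classical formula $L_{K(m)}M\simeq(v_m^{-1}M)^\wedge$ (see
\cite[\S3]{AMS98}) therefore has two consequences.
\begin{enumerate}[label=(L\arabic*),ref=L\arabic*]
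\item\label{L1} A module map which is an equivalence after applying
$v_m^{-1}(-)/I_m$ is a $K(m)$-equivalence.
\item\label{L2} If $v_m$ acts invertibly on $M/I_m$, then $M\to M^\wedge$ is
$K(m)$-localization.
\end{enumerate}

\begin{prop}\label{prop:local}
\begin{enumerate}
\item A map of $C_2$-spectra is a $\bK(m)$-equivalence if and only if its
underlying map is a $K(m)$-equivalence.
\item Let $\bX$ be $\vb_n$-periodic with $n\geq1$, and let $v_m$ act invertibly
on $X/I_m$. Then $\bX\to\bX^\wedge$ is $\bK(m)$-localization. The map on fixed
points is both $K(m)$-localization and $\widehat I_m$-completion.
\end{enumerate}
\end{prop}

\begin{proof}
For any $\bA$, the module $\bK(m)\wedge\bA$ is periodic, so (1) follows from
Lemma~\ref{lem:thick}. If $\bA$ is $\bK(m)$-acyclic, then $F(\bA,\bX^\wedge)$
is periodic and has trivial underlying spectrum by \eqref{L2}. So $\bX^\wedge$
is $\bK(m)$-local, and $\bX\to\bX^\wedge$ is a $\bK(m)$-equivalence by (1) and
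\eqref{L2}.

The $K(m)$-local spectra and the $K(m)$-acyclic spectra each form a thick
subcategory. Applying Lemma~\ref{lem:thick} to $\bX^\wedge$ and to the cofiber
of $\bX\to\bX^\wedge$ shows that the map on fixed points is
$K(m)$-localization. It is $\widehat I_m$-completion because $\widehat v_i$ is
a unit multiple of $\vb_i$, and fixed points preserve cofibers and limits.
\end{proof}

Call an $MU$-module $M$ \emph{regular} if $M_*$ is even and $v_i$ acts
injectively on $M_*/I_i$ for $0\leq i<m$. Equivalently, $M/I_i$ has even
homotopy for $0\leq i\leq m$. In this case $\pi_*(M/I_m)=M_*/I_m$.

\begin{lem}\label{lem:regular}
If $M$ is regular, then so is $M^\wedge$, and $(M^\wedge)_*/I_m=M_*/I_m$.
\end{lem}

\begin{proof}
Since $v_0,\dots,v_{i-1}$ act nilpotently on $M/I_i$, we have
$M^\wedge/I_i\simeq\lim_k M/(I_i,v_i^k,\dots,v_{m-1}^k)$. The terms of this
tower and the fibers of its transition maps are iterated extensions of even
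suspensions of $M/I_m$. So the homotopy groups of the terms are even and form a
surjective system, and the limit has even homotopy.
\end{proof}

\subsection{Maps out of $\bE(m)$}\label{ss:maps}

For an $MU$-module $M$, the group $MU_*M=MU_*MU\otimes_{MU_*}M_*$ has a left
action of $MU_*$ through the first factor and a right action through $M_*$.
Since $\eta_R(v_i)\equiv v_i$ modulo $I_i$, we have the following.
\begin{enumerate}[label=(I),ref=I]
\item\label{inv} The two actions define the same submodule $I_i\cdot MU_*M$,
and the two actions of $v_i$ agree modulo this submodule.
\end{enumerate}
As a right module, $MU_*M$ is a sum of even shifts of $M_*$. So if $M$ is
regular, then \eqref{inv} shows that the \emph{left} module $MU\wedge M$ is
regular.

\begin{prop}\label{prop:extend}
Let $\bY$ be an $\MR$-module which is $\bK(m)$-local. Every map
$z\colon S^{k\rho}\to\bY$ extends along the unit to a map of $C_2$-spectra
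$\Sigma^{k\rho}\bE(m)\to\bY$.
\end{prop}

\begin{proof}
We may desuspend and assume that $k=0$. Put $B=v_m^{-1}MU_*/I_m$. From
$MU_*E(m)=MU_*\otimes_{BP_*}BP_*BP\otimes_{BP_*}E(m)_*$ and \eqref{inv} we get
\[
MU_*E(m)/I_m=B[t_1,t_2,\dots]/\big(\eta_R(v_{m+r}):r\geq1\big).
\]
The right unit satisfies \cite[\S4.3 and \S A2.2]{Rav86}
\[
{\sum_{i,j\geq0}}^{F}\,t_i\,\eta_R(v_j)^{2^i}x^{2^{i+j}}
={\sum_{i,j\geq0}}^{F}\,v_i\,t_j^{2^i}x^{2^{i+j}},\qquad t_0=1.
\]
Modulo $I_m$, only terms with $j\geq m$ remain on the left, and only terms with
$i\geq m$ on the right. Comparing coefficients of $x^{2^{m+r}}$ gives, by
induction on $r$,
\[
\eta_R(v_{m+r})\equiv v_mt_r^{2^m}+v_m^{2^r}t_r+q_r \pmod{I_m},
\qquad q_r\in BP_*[t_1,\dots,t_{r-1}].
\]
Up to a unit of $B$, the $r$-th relation is thus monic of degree $2^m$ in
$t_r$. Therefore $MU_*E(m)/I_m$ is free over $B$ on the monomials
$t^e=t_1^{e_1}t_2^{e_2}\cdots$ with all $e_r<2^m$.

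These monomials come from $MU_*MU$, so they lift by \eqref{R1}. We lift
$t^0=1$ to the unit. Writing $|t^e|=2d_e$, we obtain a module map
\[
g\colon\bigvee_e\Sigma^{d_e\rho}\MR\longrightarrow\MR\wedge\bE(m).
\]
Both underlying modules are regular, so $g$ is a $\bK(m)$-equivalence by
\eqref{L1} and Proposition~\ref{prop:local}(1). Map the wedge to $\bY$ by the
module map $\MR\to\bY$ classifying $z$ on the summand $e=0$, and by zero on the
others. As $\bY$ is local, this map extends along $g$. Precompose the extension
with $\bE(m)=S^0\wedge\bE(m)\to\MR\wedge\bE(m)$.
\end{proof}

\subsection{The splitting}\label{ss:split}

The maps just constructed need not be module maps. The next lemma shows that
they can still be tested modulo $I_m$.

\begin{lem}\label{lem:test}
Let $f\colon M\to N$ be any map of spectra between regular $MU$-modules. Then
$f_*$ induces an $\bF_2[v_m]$-linear map
$\bar f\colon M_*/I_m\to N_*/I_m$. If $\bar f$ is bijective, then $f$ is a
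$K(m)$-equivalence.
\end{lem}

\begin{proof}
The map $\varphi=MU_*(f)$ is linear for the left actions. By \eqref{inv}, it
induces a map $\bar\varphi\colon MU_*M/I_m\to MU_*N/I_m$ which commutes with
the right action of $v_m$.

Filter the first factor of $MU\wedge M$ by its skeleta. The smash product of
each skeleton with $MU$ is the free $MU$-module on its cells. So we get an
exhaustive filtration of $MU_*M$, split as right modules, with bottom stage
$M_*$ and quotients $H_{2d}MU\otimes M_*$. The same holds for $N$. By
naturality, $\varphi$ preserves the filtrations and induces $1\otimes f_*$ on
the quotients.

Because the filtrations split, they can be reduced modulo $I_m$. On the bottom
stage $\bar\varphi$ is the required linear map $\bar f$, and on the quotients
it is $1\otimes\bar f$. If $\bar f$ is bijective, then so is $\bar\varphi$, by
induction on $d$. Since $MU\wedge M$ and $MU\wedge N$ are regular, $MU\wedge f$
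is then a $K(m)$-equivalence by \eqref{L1}. So is $f$, because $K(m)$ is a
retract of $K(m)\wedge MU$.
\end{proof}

\begin{defin}
An $\MR$-module $\bX$ is \emph{admissible} if it is $\vb_n$-periodic for some
$n\geq1$, the module $X$ is regular, every class in $X_*$ lifts, and $v_m$ acts
invertibly on $V(\bX)=X_*/I_m$.
\end{defin}

In this case $V(\bX)$ is a vector space over the graded field
$K(m)_*=\bF_2[v_m^{\pm1}]$, and every homogeneous basis lifts. Theorem~\ref{C}
is trivial for a $\vb_0$-periodic module, so it is contained in the following
statement.

\begin{thm}\label{thm:split}
Let $\bX$ be admissible, and let $z_\alpha\in\pi_{k_\alpha\rho}\bX$ lift a
basis of $V(\bX)$. There is an equivalence of $C_2$-spectra
\[
\Big(\bigvee_\alpha\Sigma^{k_\alpha\rho}\bE(m)\Big)^\wedge\simeq\bX^\wedge
\]
sending the unit of the $\alpha$-th summand to $z_\alpha$. In particular,
admissible modules with isomorphic $V$ have equivalent completions.
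\end{thm}

\begin{proof}
Let $\bU$ be the wedge. By Propositions~\ref{prop:local} and
\ref{prop:extend}, there is a map $f\colon\bU\to\bX^\wedge$ sending the units
to the $z_\alpha$. Both underlying modules are regular, by
Lemma~\ref{lem:regular}. The linear map $\bar f\colon V(\bU)\to V(\bX)$ of
Lemma~\ref{lem:test} takes a basis to a basis, so $f$ is a
$\bK(m)$-equivalence. Thus $f$ and $\bU\to\bU^\wedge$ are both
$\bK(m)$-localizations of $\bU$.
\end{proof}

\section{Tate constructions}\label{sec:tate}

In Section~\ref{ss:tate} we show that $\bE(n)^{t\Sigma_2}$ is admissible.
Section~\ref{ss:param} concerns the parametrized construction and is needed
only for Theorem~\ref{D}.

\subsection{The classical Tate construction}\label{ss:tate}

For a $C_2$-spectrum $\bX$ with trivial $G$-action, $\bX^{tG}$ is the cofiber
of the norm $BG_+\wedge\bX\to F(BG_+,\bX)$, where $C_2$ acts trivially on $BG$.
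Functors preserving limits and colimits commute with this construction. Hence
the underlying spectrum of $\bX^{tG}$ is $X^{tG}$, and
\begin{equation}\label{eq:fixed}
(\bX^{tG})^{C_2}\simeq(\bX^{C_2})^{tG}.
\end{equation}
If $\bX$ is a $\vb_n$-periodic module, then so is $\bX^{tG}$, and
$F(BG_+,\bX)\to\bX^{tG}$ is a map of $F(BG_+,\MR)$-modules.

Let $n\geq1$, $m=n-1$ and $\bT=\bE(n)^{t\Sigma_2}$. We use the classical
calculation
\[
T_*=E(n)_*((x))/([2](x)),\qquad |x|=-2,
\]
in which $x$ is pulled back from $\CP^\infty$ along
$B\Sigma_2=\RP^\infty\subset\CP^\infty$; see \cite[Cor.~16.3]{GM95} or
\cite[Lem.~2.1]{AMS98}.

\begin{prop}\label{prop:tate}
\begin{enumerate}
\item Every class in $T_*$ lifts.
\item For $i\leq m$, the class $v_i$ acts injectively on $T_*/I_i$, and $v_m$
acts invertibly on $T_*/I_m$.
\item If $n\geq2$, then $T_*/I_m$ has cardinality $2^{\aleph_0}$ in each even
degree.
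\end{enumerate}
\end{prop}

\begin{proof}
(1) Conjugation fixes $\RP^\infty$, so there are maps of $C_2$-spectra
\[
F(\CP^\infty_+,\bE(n))\to F({B\Sigma_2}_+,\bE(n))\to\bT .
\]
By \eqref{R1}, every homogeneous power series in $x$ lifts to the first term,
and hence to $\bT$. Multiplication by $\bar x$ is an underlying equivalence
$\Sigma^{-\rho}\bT\to\bT$, so it is an equivalence by Lemma~\ref{lem:thick}.
Therefore every homogeneous Laurent series lifts.

(2) For $0\leq i\leq n$, put $A_i=(E(n)_*/I_i)((x))$, so that
$T_*/I_i=A_i/([2](x))$. The ring $A_i$ is a graded domain, and in it $[2](x)$
has the nonzero lowest term $v_ix^{2^i}$. Suppose that $i<n$ and
$v_ia=[2](x)\,b$ in $A_i$. Then $b$ vanishes in $A_{i+1}=A_i/v_i$, so $b=v_ic$
for some $c$, and $a=[2](x)\,c$. This proves injectivity. In $A_n$ the series
$[2](x)$ is a unit, so $T_*/I_n=0$ and $v_m$ acts surjectively on $T_*/I_m$.

(3) Here $A_m=\bF_2[v_m,v_n^{\pm1}]((x))$, which has at most $2^{\aleph_0}$
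elements in each degree. The lowest coefficient $v_m$ of $[2](x)$ is not a
unit, so the ring $T_*/I_m$ is nonzero. The graded field
$\bF_2[v_n^{\pm1}]((x))\subset A_m$ therefore embeds in it, and this field has
$2^{\aleph_0}$ elements in each even degree.
\end{proof}

\subsection{Comparison with the parametrized Tate construction}
\label{ss:param}

Let $G$ be a finite group with an involution, and let $\cF$ be the family of
subgroups of $G\rtimes C_2$ that meet $G$ trivially. Following
\cite[\S17]{GM95} and \cite[\S4.4]{LLQ}, inflate $\bX$ to $G\rtimes C_2$ and
set
\[
\bX^{t_{C_2}G}=\big(\widetilde{E\cF}\wedge F(E\cF_+,\bX)\big)^G.
\]
This is a $\vb_n$-periodic module if $\bX$ is. Its underlying spectrum is
$X^{tG}$, since $E\cF$ is a model for $EG$ as a $G$-space.

\begin{prop}\label{prop:compare}
If $\bX$ is periodic, then $\bX^{t\Sigma_2}\simeq\bX^{t_{C_2}\Sigma_2}$ as
$\MR$-modules.
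\end{prop}

\begin{proof}
Let $C_2$ act trivially on $E\Sigma_2$, so that
$\bX^{t\Sigma_2}=(\widetilde{E\Sigma_2}\wedge
F({E\Sigma_2}_+,\bX))^{\Sigma_2}$. The canonical map $E\Sigma_2\to E\cF$
induces module maps
\[
\bX^{t\Sigma_2}\longrightarrow
\big(\widetilde{E\cF}\wedge F({E\Sigma_2}_+,\bX)\big)^{\Sigma_2}
\longleftarrow\bX^{t_{C_2}\Sigma_2}.
\]
It is an equivalence of $\Sigma_2$-spaces, so both arrows are underlying
equivalences. Apply Lemma~\ref{lem:thick}.
\end{proof}

\section{Blueshift for Real Johnson--Wilson theories}\label{sec:blue}

We now prove the two parts of Theorem~\ref{A}, keeping the notation $m=n-1$ and
$\bT=\bE(n)^{t\Sigma_2}$.

\subsection{Heights $n\geq2$}

Put
\[
\bW=\lim_i\bigvee_{j\leq i}\Sigma^{j\rho}\bE(m)\simeq
\bigvee_{j\leq0}\Sigma^{j\rho}\bE(m)\ \vee\ \prod_{j>0}\Sigma^{j\rho}\bE(m).
\]

\begin{thm}\label{thm:blue}
For $n\geq2$ there is an equivalence of $C_2$-spectra
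$\bW^\wedge\simeq\bT^\wedge$. The composite
$\bW\to\bW^\wedge\simeq\bT^\wedge$ is a map as in Theorem~\ref{D}, and on fixed
points it is a map as in Theorem~\ref{A}(1).
\end{thm}

\begin{proof}
The module $\bE(m)$ is admissible. Admissibility of $\vb_m$-periodic modules is
preserved by $\Sigma^{j\rho}$, by sums and by products, since reduction modulo
the finitely generated ideals $I_i$ commutes with these. So $\bW$ is
admissible, and
\[
V(\bW)_{2d}=\bigoplus_{j\leq0}K(m)_{2d-2j}\ \oplus\ \prod_{j>0}K(m)_{2d-2j}.
\]
Infinitely many of the factors are $\bF_2$ and the rest are zero, so this group
has cardinality $2^{\aleph_0}$. By Proposition~\ref{prop:tate}, $\bT$ is also
admissible, and $V(\bT)_{2d}$ has the same cardinality.

An $\bF_2$-vector space of cardinality $2^{\aleph_0}$ has dimension
$2^{\aleph_0}$. An even $K(m)_*$-module is determined by its dimensions in
degrees $0,2,\dots,|v_m|-2$. Hence $V(\bW)\cong V(\bT)$, and
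Theorem~\ref{thm:split} gives $\bW^\wedge\simeq\bT^\wedge$.

It remains to identify the terms. Multiplication by $y_m^{-j}$ is an
equivalence $\Sigma^{(1-\lambda_m)j}\bE(m)\simeq\Sigma^{j\rho}\bE(m)$, so
\[
\bW^{C_2}\simeq\lim_i\bigvee_{j\leq i}\Sigma^{(1-\lambda_m)j}ER(m).
\]
We have $\bT^{C_2}\simeq ER(n)^{t\Sigma_2}$ by \eqref{eq:fixed}, and
$\bT\simeq\bE(n)^{t_{C_2}\Sigma_2}$ by Proposition~\ref{prop:compare}. By
Proposition~\ref{prop:local}, the completions of $\bW$ and $\bT$ are their
$\bK(m)$-localizations, and on fixed points they are both the
$\widehat I_m$-completions and the $K(m)$-localizations.
\end{proof}

\begin{rem}\label{rem:normal}
The equivalence can be chosen to send the unit $\iota_j$ of the $j$-th summand
of $\bW$ to $\bar x^{-j}$ for every $j\in\bZ$. The $\iota_j$ are linearly
independent in $V(\bW)$. So are the powers of $x$ in $V(\bT)$. Indeed, dividing
a nontrivial homogeneous relation by its lowest term would give $h=0$ in
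$V(\bT)$ for a polynomial $h$ in $v_mx^{2^m-1}$ with constant term $1$. Such an
$h$ is a unit in $A_m$, while $V(\bT)\neq0$. Both families are countable, so
they extend to bases whose remaining elements match degree by degree. Apply
Theorem~\ref{thm:split} to these bases.
\end{rem}

\subsection{Height one}

\begin{thm}\label{thm:one}
The group $\pi_dER(1)^{t\Sigma_2}$ is $\bQ_2$ if $4$ divides $d$, and is zero
otherwise. Consequently
$ER(1)^{t\Sigma_2}\simeq\lim_i\bigvee_{j\leq i}\Sigma^{4j}H\bQ_2$.
\end{thm}

\begin{proof}
Take $n=1$ and $t=v_1x$. Then $[2](x)/x=2+tu$ for a unit $u$ of
$\bZ_{(2)}[[t]]$. The ring $R=\bZ_{(2)}[[t]]/(2+tu)$ is complete local, with
maximal ideal $(t)=(2)$ and residue field $\bF_2$, so it is a quotient of
$\bZ_2$. The ring $T_0=R[t^{-1}]=R[1/2]$ is nonzero, because $2+tu$ is not a
unit of $\bZ_{(2)}((t))$. Hence $T_*=\bQ_2[v_1^{\pm1}]$.

By Lemma~\ref{lem:thick}, the map $\bT\to F({EC_2}_+,\bT)$ is an equivalence.
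As $2$ is invertible, it follows that $\pi_*(\bT^{C_2})=(T_*)^{C_2}$. Every
class in $T_{2k}$ lifts to a map out of $S^{k\rho}$, so the generator of $C_2$
acts on $T_{2k}$ by $(-1)^k$. With \eqref{eq:fixed}, this gives the stated
groups. Finally, a rational spectrum is determined by its homotopy groups.
\end{proof}

\section{Tate vanishing}\label{sec:van}

We finish by deducing both vanishing statements from the theorem of Greenlees
and Sadofsky that $K(n)^{tG}\simeq *$ for every finite group $G$ acting
trivially \cite[Thm.~1.1]{GS96}. This theorem is also the input for
Theorem~\ref{B} in \cite{LLQ}.

\begin{thm}\label{thm:van}
For every finite group $G$ we have $KR(n)^{tG}\simeq *$. For every involution
of $G$ we have $\bK(n)^{t_{C_2}G}\simeq *$.
\end{thm}

\begin{proof}
The modules $\bK(n)^{tG}$ and $\bK(n)^{t_{C_2}G}$ are $\vb_n$-periodic and have
underlying spectrum $K(n)^{tG}\simeq *$. They are trivial by
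Lemma~\ref{lem:thick}. The fixed points of the first are $KR(n)^{tG}$, by
\eqref{eq:fixed}.
\end{proof}

\end{document}
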